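# Strong negative type beyond hyperbolic space: surfaces, stability, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that real hyperbolic space has strong negative type and asked about general Cartan–Hadamard manifolds. We show that a complete Riemannian surface has strong negative type if and only if it is simply connected and has no conjugate points. In every dimension, we extend Lyons's theorem to all small compactly supported perturbations of the hyperbolic metric, with two-sided energy estimates. In every dimension $n\ge3$, we construct a negatively curved Cartan–Hadamard manifold that has strict negative type but not strong negative type.

## 1. Introduction

Let $(X,d)$ be a separable metric space. Let $\mathcal M_0(X)$ be the space of finite signed Borel measures with total mass zero and finite first moment. Put
$$
a_\nu(x)=\int d(x,y)\,d\nu(y),\qquad 
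\mathcal E(\nu,\nu')=-\iint d(x,y)\,d\nu(x)\,d\nu'(y),\qquad 
\mathcal E(\nu)=\mathcal E(\nu,\nu).
$$
The space has

- *negative type* if $\mathcal E(\nu)\ge0$ for all finitely supported $\nu\in\mathcal M_0$;
- *strict negative type* if $\mathcal E(\nu)>0$ for all nonzero finitely supported $\nu\in\mathcal M_0$;
- *strong negative type* if $\mathcal E(\nu)>0$ for all nonzero $\nu\in\mathcal M_0$.

Strong negative type is the condition under which distance covariance characterizes independence [L1]. All manifolds below are smooth, connected and without boundary, and carry their geodesic distance.

### Previous results

Real and complex hyperbolic spaces have negative type [FH]. So do Cartan–Hadamard surfaces [CCN]. Hjorth, Kokkendorff and Markvorsen [HKM] proved that a Cartan–Hadamard manifold of negative type has strict negative type. Obstructions to negative type coming from closed geodesics appear in [HKM, V].

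Lyons [L2] proved that $\mathbb H^n_{\mathbb R}$ has strong negative type, and Guella [G] extended this to infinite dimension. Lyons [L3] also treated subsets of round spheres. Liu and Xu [LX] extended the spherical results to star-shaped manifolds, using a distance built from radial projections rather than the geodesic distance.

In [L2], Lyons asked whether all Cartan–Hadamard manifolds have strong negative type. Negative type has to be assumed, because it fails for the quaternionic hyperbolic plane [FH]. The question is therefore:

> Does every Cartan–Hadamard manifold of negative type have strong negative type?

We show that the answer is yes in dimension two and no in every higher dimension.

### New results

**Theorem A.** *For a complete Riemannian surface $M$, the following are equivalent:*

1. *$M$ has strong negative type;*
2. *$M$ has strict negative type;*
3. *$M$ is simply connected and has no conjugate points.*

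*When they hold, a finite signed measure that vanishes on almost every geodesic half-plane is zero.*

In particular, every Cartan–Hadamard surface has strong negative type. The last assertion is a Cramér–Wold theorem that needs no curvature bound, moment condition or regularity. The related injectivity theorems for the geodesic ray transform in [LRS] assume nonpositive curvature that is bounded or decaying, and differentiable, decaying data.

For $n\ge2$, let $g_0$ be the Klein metric of curvature $-1$ on the open unit ball $\mathbb B\subset\mathbb R^n$. For $0<a<1$, let $\mathcal G_a$ be the set of smooth nonpositively curved metrics on $\mathbb B$ that equal $g_0$ outside $K_a=\{|x|\le a\}$. Give $\mathcal G_a$ the $C^\infty$ topology. Its members are Cartan–Hadamard metrics, and it contains every sufficiently small perturbation of $g_0$ supported in $K_a$.

**Theorem B.** *The metrics of strong negative type form an open subset of $\mathcal G_a$ containing $g_0$. For each such metric $g$, there are constants $0<c_g\le C_g<\infty$, tending to $1$ as $g\to g_0$, such that*
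$$c_g\,\mathcal E_{g_0}(\nu)\le \mathcal E_g(\nu)\le C_g\,\mathcal E_{g_0}(\nu)\qquad(\nu\in\mathcal M_0).$$
*Moreover,*
$$
\mathcal E_{g_0}(\nu)=\sum_{j\ge1}\frac{n!}{j(j+1)\cdots(j+n)}\sum_{P\in\mathcal P_j}\Big(\int P\,d\nu\Big)^2. \tag{1}
$$
*Here $\mathcal P_j$ is an orthonormal basis, for normalized Lebesgue measure on $\mathbb B$, of the real polynomials of degree $j$ that are orthogonal to all polynomials of lower degree.*

**Theorem C.** *Let $n\ge3$. For some $a$, there are rotationally symmetric metrics $g,g'\in\mathcal G_a$ of pinched negative curvature with the following properties.*

1. *$(\mathbb B,g)$ has strict negative type but not strong negative type.*
2. *On $(\mathbb B,g')$, two distinct probability measures have the same expected distance to every point.*

*In both parts, the measures witnessing the failure have smooth densities and finite moments of all orders.*

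We do not assert that $g'$ has negative type. For completeness, Section 7 also answers Lyons's question about complex hyperbolic space, by a direct adaptation of Guella's argument.

## 2. Two standard facts

**Approximation.** Suppose that probability measures $\mu_j,\mu_j'$ converge to $\mu,\mu'$ in the Wasserstein distance $W_1$. Put $\nu_j=\mu_j-\mu_j'$ and $\nu=\mu-\mu'$. Since $d$ is Lipschitz in each variable,
$$\mathcal E(\nu_j,\nu_k)\to\mathcal E(\nu)\qquad(j,k\to\infty).\tag{2}$$
The approximants can be taken finitely supported or, on a manifold, with bounded compactly supported densities. In particular, negative type implies $\mathcal E\ge0$ on all of $\mathcal M_0$.

**Lemma 1.** *Let $Z$ be an $N$-dimensional manifold. Let $Q\in C^\infty(Z\times Z)$ be positive off the diagonal and vanish on it, with positive definite transverse Hessian. Then $-\log Q$ and $-\sqrt Q$ are kernels of classical pseudodifferential operators of orders $-N$ and $-N-1$, with positive principal symbols. If $Z$ is closed, the first operator depends continuously on $Q\in C^\infty$, in the operator norm $H^{-N/2}\to H^{N/2}$.*

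*Proof.* In coordinates near the diagonal, Taylor's formula gives $Q(X,Y)=|S(X,Y)(X-Y)|^2$, where $S$ is a smooth positive definite matrix. Modulo smooth functions, $-\log|z|^2$ and $-|z|$ are inverse Fourier transforms of symbols $p(\eta)$. For large $\eta$, these equal positive multiples of $|\eta|^{-N}$ and $|\eta|^{-N-1}$, respectively. The substitution $\xi=S\eta$ gives the amplitude $p(S^{-1}\xi)/\det S$. This amplitude, in the symbol topology, and the smooth remainder depend continuously on $Q$. ∎

We also use Sobolev boundedness, elliptic regularity and Gårding's inequality for such operators [T].

## 3. A Cramér–Wold theorem for surfaces

In this section, $M$ is a complete simply connected surface without conjugate points. We write $K$ for its curvature and $dx$ for its area measure.

Every exponential map is a diffeomorphism. After orienting $M$, each oriented geodesic $\gamma$ therefore has an open left half-plane $H_\gamma$. Let $\sigma$ be the Liouville measure on oriented geodesics, so that the Liouville measure on the unit tangent bundle $SM$ is $d\sigma\,dt$. Distinct geodesic lines meet at most once, so Crofton's formula [Sa] gives
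$$4d(y,z)=\int|1_{H_\gamma}(y)-1_{H_\gamma}(z)|^2\,d\sigma(\gamma).$$
Expanding the square, as in [L2], we obtain
$$\mathcal E(\nu)=\tfrac12\int\nu(H_\gamma)^2\,d\sigma(\gamma)\qquad(\nu\in\mathcal M_0).$$
The implication $3\Rightarrow1$ of Theorem A thus follows from the next proposition, which is also its last assertion.

**Proposition 2.** *If $\nu$ is a finite signed measure and $\nu(H_\gamma)=0$ for $\sigma$-almost every $\gamma$, then $\nu=0$.*

The proof is in the spirit of the Blaschke–Petkantschin formula and of the energy identities of Mukhometov and Pestov. Because the geometry at infinity is uncontrolled, it is arranged so that we never estimate the interaction of two distant parts of $\nu$.

### 3.1. Curvature of circles

A global oriented orthonormal frame $E_1,E_2$ identifies each unit circle $S_xM$ with $\mathbb R/2\pi\mathbb Z$. For $x\neq y$, let $e(x,y)\in S_xM$ point towards $y$, let $\theta(x,y)$ be its angle, and put $\kappa(x,y)=\Delta_xd(x,y)$. Since $\nabla_xd=-e$,
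$$d_x\theta(\xi)=-\kappa\,\langle\xi,e^\perp\rangle-\omega(\xi),\tag{3}$$
where $\omega(\xi)=\langle\nabla_\xi E_1,E_2\rangle$ and $\perp$ is rotation by $\pi/2$.

For $v\in S_xM$ and $r>0$, write $k(v,r)=\kappa(x,\exp_xrv)$. Then
$$\partial_rk(v,r)<0,\qquad k(v,r)+k(-v,s)>0\qquad(r,s>0).\tag{4}$$
To see this, let $J_1,J_2$ solve $J''+KJ=0$ along $\exp_x(tv)$, with initial data $(1,0)$ and $(0,1)$. Then $k(v,r)=J_1(r)/J_2(r)$, whose derivative is $-J_2(r)^{-2}$. The solution $J_1+k(-v,s)J_2$ vanishes at $-s$ and hence nowhere else, so it is positive at $r$. This proves (4).

Taylor expansion for $r\le1$, and (4) for $r\ge1$, show that
$$|k(v,r)-1/r|\le C\qquad(r>0),\tag{5}$$
uniformly for $x$ in a compact set. Hence, for every compact set $Q$,
$$\sup_{y\in M}\int_Q|\kappa(x,y)|\,dx<\infty.\tag{6}$$

Following Hopf [H], define
$$m(v)=\lim_{r\to\infty}k(v,r).$$
This is a locally bounded Borel function, and
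$$k(v,r)-m(v)\ge0,\qquad k(-v,s)+m(v)\ge0.\tag{7}$$
Along a unit-speed geodesic $\gamma$, the function $m(t)=m(-\dot\gamma(t))$ satisfies
$$m'=-m^2-K.\tag{8}$$
Indeed, it is the locally bounded limit, as $N\to\infty$, of the solutions $\kappa(\gamma(t),\gamma(-N))$ of this equation.

### 3.2. Consequences of the hypothesis

Let $\nu$ satisfy the hypothesis of Proposition 2. By (6), for almost every $x$ we can define finite measures on $S_xM$ by
$$w_x=\theta(x,\cdot)_*\nu,\qquad \lambda_x=\theta(x,\cdot)_*\big(\kappa(x,\cdot)\nu\big).$$

**Lemma 3.** *The measure $\nu$ has no atoms. For almost every $x$, rotation by $\pi$ preserves $w_x$ and changes the sign of $\lambda_x$.*

*Proof.* Put
$$U_j(x)=\int e^{ij\theta(x,y)}d\nu(y),\qquad V_j(x)=\int\kappa(x,y)e^{ij\theta(x,y)}d\nu(y).$$
For almost every $x$, the measure $w_x$ vanishes on almost every half-circle. The odd Fourier coefficients of the indicator of a half-circle are nonzero. Hence $U_j=0$ almost everywhere for odd $j$.

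Fix $y_0$ and an angle $\alpha$. Let $x\to y_0$ through points where $U_1(x)=0$, with $\theta(x,y_0)\to\alpha$. Dominated convergence gives
$$\nu(\{y_0\})e^{i\alpha}+\int_{y\ne y_0}e^{i\theta(y_0,y)}d\nu(y)=0.$$
Since $\alpha$ is arbitrary, $\nu(\{y_0\})=0$.

By (3) and (6), the functions $e^{ij\theta(\cdot,y)}$ lie in $W^{1,1}_{\rm loc}$, uniformly in $y$. Differentiating under the integral along $E=E_1+iE_2$ gives
$$EU_j=jV_{j+1}-ij\,\omega(E)U_j$$
in the sense of distributions. Taking $j$ odd shows that $V_l=0$ almost everywhere for every even $l$. ∎

### 3.3. A crossing estimate

Let $\eta_\varepsilon=\varepsilon^{-1}1_{[-\varepsilon/2,\varepsilon/2]}$ on the circle, and let $\varphi_\varepsilon=\eta_\varepsilon*\eta_\varepsilon$. For distinct points $y,z$, consider the following functions of $x$:
$$r=d(x,y),\quad s=d(x,z),\quad \kappa_y=\kappa(x,y),\quad \kappa_z=\kappa(x,z),$$
$$\psi=\theta(x,y)-\theta(x,z)-\pi \pmod{2\pi}.$$
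The zero set of $\psi$ is exactly the open geodesic segment from $y$ to $z$.

**Lemma 4.** *Let $Q,L\subset M$ be compact. There are $C,\varepsilon_0>0$ with the following property. Suppose that $y\ne z$ and at least one of them lies in $L$. Let $G$ be continuous on $M\setminus\{y,z\}$, vanish outside $Q$, and satisfy $|G|\le(1+1/r)(1+1/s)$. Then*
$$\int\varphi_\varepsilon(\psi)|G|\,dx\le C\quad(\varepsilon<\varepsilon_0),
\qquad
\lim_{\varepsilon\to0}\int\varphi_\varepsilon(\psi)G\,dx=\int_{[y,z]}\frac{G}{\kappa_y+\kappa_z}\,dt.$$

*Proof.* By symmetry, assume $y\in L$. Choose $D$ larger than every distance between a point of $Q$ and a point of $L$. The points $x$ with $r\le D$ lie in a compact set independent of $y$. Put $W=1+1/r+1/s$ and $\ell=d(y,z)$.

For $r\le D$, (4) gives
$$\kappa_y+\kappa_z\ge k(e(x,y),D)-k(-e(x,z),D+1).$$
The function $k(v,D)-k(v,D+1)$ is positive and continuous, and the angle between $e(x,y)$ and $-e(x,z)$ is $|\psi|$. So $\kappa_y+\kappa_z$ has a uniform positive lower bound when $|\psi|$ is small enough.

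By (5), we also have $\kappa_y+\kappa_z\ge W-C$ and $|\kappa_z|\le CW$. Hence there are $c,\varepsilon_0>0$, depending only on $Q$ and $L$, such that
$$\kappa_y+\kappa_z\cos\psi\ge cW\qquad\text{if }r\le D,\ |\psi|\le\varepsilon_0.\tag{9}$$

By (3), the left side of (9) is the derivative of $\psi$ along the circle centred at $y$, in the direction $-e(x,y)^\perp$. Fix such a circle, of radius $r\le D$ with $r\ne\ell$. Each component of $\{|\psi|<\varepsilon_0\}$ on it is an arc along which $\psi$ increases from $-\varepsilon_0$ to $\varepsilon_0$. Each component therefore meets the segment $[y,z]$. It follows that there is exactly one component if $r<\ell$, and none if $r>\ell$.

Since
$$\frac1{rs}=\frac{1/r+1/s}{r+s}\le\frac W\ell,$$
we have $|G|\le(1+1/\ell)W$. Use $\psi$ as a coordinate on the arc. The integral of $\varphi_\varepsilon(\psi)|G|$ over the circle is then at most $c^{-1}(1+1/\ell)$. The integral of $\varphi_\varepsilon(\psi)G$ tends to the value of $G/(\kappa_y+\kappa_z)$ at the point where the circle meets the segment.

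Now integrate over $0<r<\min(D,\ell)$. This gives the bound with $C=(D+1)/c$, and the limit follows by dominated convergence. ∎

### 3.4. Proof of Proposition 2

For a locally bounded Borel function $u$ on $SM$, define
$$b^+(x,y)=\kappa(x,y)-u(e(x,y)),\qquad b^-(x,z)=\kappa(x,z)+u(-e(x,z)),$$
and put $\beta^u_x=\lambda_x-uw_x$. By Lemma 3, for almost every $x$,
$$\theta_*(b^+\nu)=\beta_x^u,\qquad(\theta+\pi)_*(b^-\nu)=-\beta_x^u.\tag{10}$$
We first show that $\beta^m_x=0$ almost everywhere, and then recover $\nu$ from $\beta^m$. Norms of measures are total variation norms.

**Step 1: an inequality for continuous $u$.** Fix compact sets $Q_0,L$ and a function $\chi\in C_c(M)$ with $1_{Q_0}\le\chi\le1$. Put $\nu_1=\nu|_L$ and $\nu_2=\nu-\nu_1$. For $i=1,2$, define
$$A_i(x,\alpha)=\int\eta_\varepsilon(\alpha-\theta(x,y))\,b^+(x,y)\,d\nu_i(y),$$
$$B_i(x,\alpha)=\int\eta_\varepsilon(\alpha-\theta(x,z)-\pi)\,b^-(x,z)\,d\nu_i(z).$$
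By (10), $A_1+A_2=\eta_\varepsilon*\beta_x^u=-(B_1+B_2)$. This implies
$$|\eta_\varepsilon*\beta_x^u|\le|A_1B_1|^{1/2}+|A_2|+|B_2|,\tag{11}$$
$$|A_1B_1|\le-A_1B_1+2|A_1B_2|+2|A_2B_1|.\tag{12}$$
For (11), use whichever of $|A_1|,|B_1|$ is smaller. Inequality (12) is clear if $A_1B_1\le0$. Otherwise $|A_1|+|B_1|\le|A_2|+|B_2|$, so $|A_1|\le|A_2|$ or $|B_1|\le|B_2|$, and (12) follows. The product $A_2B_2$, which Lemma 4 does not control, appears in neither inequality.

For $y\ne z$, set
$$I(y,z)=\int_{[y,z]}\chi\,\frac{b^+b^-}{\kappa_y+\kappa_z}\,dt,
\qquad
\bar I(y,z)=\int_{[y,z]}\chi\,\frac{|b^+b^-|}{\kappa_y+\kappa_z}\,dt.$$
Integrating the product of the two mollifiers in $\alpha$ gives $\varphi_\varepsilon(\psi)$. The diagonal is $|\nu|\otimes|\nu|$-null by Lemma 3. So (12), Lemma 4, Fubini's theorem and dominated convergence give
$$\limsup_{\varepsilon\to0}\iint\chi|A_1B_1|\,d\alpha\,dx\le R,$$
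where
$$R=-\iint I\,d\nu_1\,d\nu_1+2\iint\bar I\,d|\nu_1|\,d|\nu_2|+2\iint\bar I\,d|\nu_2|\,d|\nu_1|.$$

Integrate (11) over $x\in Q_0$ and all $\alpha$. On the right, apply Cauchy–Schwarz and (6). On the left, use lower semicontinuity of total variation and Fatou's lemma. We obtain
$$\int_{Q_0}\|\beta^u_x\|\,dx\le C_0\big(R^{1/2}+\|\nu_2\|\big).\tag{13}$$
The constant $C_0$ depends only on $Q_0$ and on a bound for $|u|$ over $Q_0$. In particular, it is independent of $\chi$ and $L$.

**Step 2: passage to $u=m$.** Apply (13) to $u=k(\cdot,N)$ and let $N\to\infty$. For $N\ge1$ these functions are uniformly locally bounded, and they converge pointwise to $m$. On pairs with at least one point in $L$, the kernels $I$ and $\bar I$ are uniformly bounded by Lemma 4. They converge pointwise, because (9) bounds their integrands on each fixed segment. Also,
$$\|\beta^u_x-\beta^m_x\|\le\int|u-m|\,d|w_x|\to0$$
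boundedly on $Q_0$. Hence (13) holds for $u=m$.

**Step 3: evaluation of the kernel.** Take $u=m$. Then $b^\pm\ge0$ by (7), so $\bar I=I$. Parametrize the segment from $y$ to $z$ by arclength. Along it,
$$b^+=\kappa_y-m,\qquad b^-=\kappa_z+m,\qquad
\kappa_y'=-\kappa_y^2-K,\qquad\kappa_z'=\kappa_z^2+K.$$
By (8), $(b^+)'=-b^+(\kappa_y+m)$ and $(b^-)'=b^-(\kappa_z-m)$. Therefore
$$\Big(\frac{b^-}{b^++b^-}\Big)'=\frac{b^+b^-}{\kappa_y+\kappa_z}.$$
The quotient on the left tends to $0$ at $y$ and to $1$ at $z$. Thus $0\le I\le1$, and $I\to1$ as $\chi\uparrow1$. In this limit,
$$R\to-\nu_1(M)^2+4\|\nu_1\|\|\nu_2\|.$$
So (13) gives
$$\int_{Q_0}\|\beta_x^m\|\,dx\le C_0\big(2\|\nu\|^{1/2}\|\nu_2\|^{1/2}+\|\nu_2\|\big).$$
Let $L$ exhaust $M$. Since $Q_0$ is arbitrary, $\beta_x^m=0$ for almost every $x$.

**Step 4: recovery of $\nu$.** Let $f\in C_c^\infty(M)$. In polar coordinates about $y$, we have $dx=J\,dt\,d\alpha$, $\kappa_y=J'/J$ and $e=e(x,y)=-\partial_t$. By (8), the function $p=J'-mJ$ satisfies $p'=-mp$ and $p(0)=1$. Hence
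$$\int_M\big(df(e)+m(e)f\big)\,b^+(x,y)\,dx
=\int_0^{2\pi}\!\!\int_0^\infty-(pf)'\,dt\,d\alpha=2\pi f(y).$$
Integrating against $\nu$, as (6) allows, gives
$$2\pi\int f\,d\nu=\int_M\int_{S_xM}\big(df(v)+m(v)f(x)\big)\,d\beta_x^m(v)\,dx=0.$$
Therefore $\nu=0$. ∎

## 4. Completion of the proof of Theorem A

The implication $1\Rightarrow2$ is immediate. For $2\Rightarrow3$, we use two published results.

- The points joined to $p$ by at least two minimizing geodesics are dense in the cut locus of $p$ (Bishop [Bi]).
- Let $u$ be semiconcave with linear modulus near $q\in\mathbb R^2$. Let $D^*u(q)$ be its set of limiting gradients, whose convex hull is the superdifferential $D^+u(q)$. If $\partial D^+u(q)\not\subset D^*u(q)$, then a Lipschitz arc of points of nondifferentiability of $u$ starts at $q$ with nonzero initial velocity (Albano and Cannarsa; see [CS, Theorem 4.2.2]).

**Lemma 5.** *Let $M$ be a complete surface of negative type. If two distinct minimizing geodesics join $p$ to $q$, then $d(p,x)+d(x,q)=d(p,q)$ for all $x\in M$.*

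*Proof.* Put $u=d(p,\cdot)$. We first show that $u\in H^{3/2}$ near $q$.

Choose a small coordinate disc $U\ni q$ inside a strongly convex ball, and a point $o\notin\bar U$ of that ball. Lemma 1, with $Q=d^2$, gives $\mathcal E(f\,dx)\le C\|f\|^2_{H^{-3/2}}$ for $f\in C_c^\infty(U)$ of mean zero. Cauchy–Schwarz for $\mathcal E$ then yields
$$\Big|\int\big(u-d(o,\cdot)\big)f\,dx\Big|=|\mathcal E(\delta_p-\delta_o,f\,dx)|\le C\|f\|_{H^{-3/2}}.$$
Subtracting a multiple of a fixed bump function removes the mean-zero restriction from the bound on this integral. Since $d(o,\cdot)$ is smooth on $U$, duality gives $u\in H^{3/2}_{\rm loc}(U)$. By Plancherel's theorem and dominated convergence, on a smaller disc $U'\ni q$ we have
$$\frac1t\int_{U'}|\partial_eu(x+te)-\partial_eu(x)|^2dx\to0\qquad(t\downarrow0)\tag{14}$$
for every constant vector $e$.

The function $u$ is semiconcave near $q$. The set $D^*u(q)$ corresponds to the terminal unit velocities of the minimizing geodesics from $p$ to $q$. Suppose that these do not fill the unit circle. There are at least two of them, so the boundary of their convex hull contains a chord. We therefore obtain a Lipschitz arc $c$ in $U'$, as above, along which $u$ is not differentiable.

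Fix three pairwise independent directions. Wherever $c'$ exists and is nonzero, at least two of them are transverse to $c'$. At the same point, the one-sided derivatives of $u$ differ along at least two of them, because $D^+u$ is not a single point. So one direction $e$ has both properties on a set of parameters of positive measure.

By the area formula, $\partial_eu$ has a jump on a set of lines parallel to $e$ of positive measure. On a line with a jump of size $\delta$, the one-dimensional version of the quotient in (14) has lower limit at least $\delta^2$. Fatou's lemma now contradicts (14).

Thus every unit-speed geodesic from $q$ reaches $p$ at time $d(p,q)$, and none minimizes beyond that time. Every point therefore lies on a minimizing geodesic from $q$ to $p$. ∎

Now suppose that $M$ has strict negative type and that some point $p$ has a nonempty cut locus. By Bishop's theorem and Lemma 5, $d(p,\cdot)+d(q,\cdot)$ is constant for some $q$. In particular, $M$ is compact.

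Choose $p'\notin\{p,q\}$. Its cut locus is nonempty, so $d(p',\cdot)+d(q',\cdot)$ is constant for some $q'$. The nonzero measure
$$\nu=\delta_p+\delta_q-\delta_{p'}-\delta_{q'}$$
has constant $a_\nu$, so $\mathcal E(\nu)=0$. This contradicts strict negative type.

Hence all cut loci are empty, every exponential map is a diffeomorphism, and condition 3 holds. ∎

## 5. Compact perturbations of hyperbolic space

We express $\mathcal E_g$ through an elliptic operator on a closed manifold. The construction uses the classical conformal identification of $\mathbb H^n\times S^1$ with $S^{n+1}\setminus S^{n-1}$.

Put $\rho(x)=1-|x|^2$ and $h=-\frac12\log\rho$. For $g\in\mathcal G_a$, define
$$\Gamma_g(x,y)=\sqrt{\rho(x)\rho(y)}\,\cosh d_g(x,y).$$
For the Klein metric, $\Gamma_{g_0}(x,y)=1-x\cdot y$.

**Lemma 6.** *The function $\Gamma_g$ extends smoothly to $\bar{\mathbb B}\times\bar{\mathbb B}$, and the extension depends continuously on $g$ in $C^\infty$. It equals $1-x\cdot y$ near the boundary diagonal $\{(x,x):|x|=1\}$, and it is positive off that diagonal.*

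*Proof.* In the interior, $d_g^2$ is smooth and depends continuously on $g$, because the exponential maps are diffeomorphisms. The same is therefore true of $\cosh d_g$.

If the straight chord from $x$ to $y$ misses $K_a$, it is the $g$-geodesic between them, and $\Gamma_g=1-x\cdot y$. By symmetry, it remains to work near a pair $(x_0,y_0)$ with $|x_0|=1$ whose chord meets $K_a$. It suffices to extend
$$\hat d(x,y)=d_g(x,y)-h(x)-h(y)$$
smoothly there, continuously in $g$, because
$$2\Gamma_g=e^{\hat d}+\rho(x)\rho(y)e^{-\hat d}.$$

*Existence of a geodesic.* Outside $K_a$, the $g$-geodesics are straight. Every geodesic ray eventually leaves $K_a$ and does not return. Approximate $x_0,y_0$ by points of $\mathbb B$ on their chord whose own chords still meet $K_a$. The $g$-geodesics joining these points meet $K_a$, since otherwise they would be straight. A subsequence therefore converges to a geodesic $\gamma$. The straight end pieces converge too, so $\gamma$ has endpoints $x_0$ and $y_0$.

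*Smooth dependence.* For $p\in\mathbb B$, the function
$$b(x,p)=d_{g_0}(x,p)-h(x)
=h(p)+\log\Big(1-x\cdot p+\sqrt{(1-x\cdot p)^2-\rho(x)\rho(p)}\Big)$$
extends smoothly across $x=x_0$. The function $b(x_0,\cdot)$ is a hyperbolic Busemann function. Its Hessian equals $g_0$ on the orthogonal complement of its gradient.

Suppose first that $|y_0|=1$. Choose points $p_0,q_0$ outside $K_a$, on the straight ends of $\gamma$ at $x_0,y_0$ respectively. Choose small hypersurfaces $P,P'$ through them, orthogonal to $\gamma$. Consider
$$\Psi(x,y;p,q)=b(x,p)+d_g(p,q)+b(y,q).$$
For $(x,y)=(x_0,y_0)$, the full differential of $\Psi$ in $(p,q)$ vanishes at $(p_0,q_0)$. Its Hessian on $P\times P'$ is positive definite, because $d_g$ is jointly convex and the two Busemann Hessians are positive definite there.

The implicit function theorem gives a critical point $(p,q)\in P\times P'$ depending smoothly on $(x,y)$. As a smooth function on a fixed smaller neighbourhood, it depends continuously on $g$.

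For $x,y\in\mathbb B$, consider the broken geodesic through $x,p,q,y$. Criticality says that, at $p$ and at $q$, its incoming and outgoing unit velocities have equal components tangent to the hypersurface. They cross the hypersurface in the same direction, so they are equal. The path is therefore the $g$-geodesic from $x$ to $y$, and $\hat d(x,y)=\Psi(x,y;p,q)$. This gives the required extension.

If $|y_0|<1$, choose $p_0$ on the straight end of $\gamma$, strictly between $x_0$ and $y_0$. The same argument applies to $\Psi=b(x,p)+d_g(p,y)-h(y)$. ∎

Let
$$\Sigma=\{(x,\zeta)\in\mathbb R^n\times\mathbb C:|x|^2+|\zeta|^2=1\}=S^{n+1},$$
with normalized surface measure. The circle acts on $\Sigma$ by rotating $\zeta$. The projection $(x,\zeta)\mapsto x$ sends surface measure to normalized Lebesgue measure on $\mathbb B$.

For $X=(x,\zeta)$ and $Y=(y,\zeta')$, define
$$Q_g(X,Y)=2\Gamma_g(x,y)-2\operatorname{Re}(\zeta\bar\zeta').$$
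This is smooth by Lemma 6. When $\zeta\zeta'\ne0$, write $\phi=\arg(\zeta\bar\zeta')$. Then
$$Q_g=\sqrt{\rho(x)\rho(y)}\,\big(2\cosh d_g(x,y)-2\cos\phi\big).$$
Near diagonal points with $\zeta=0$, we have $Q_g=|X-Y|^2$. At off-diagonal points with $\zeta\zeta'=0$, we have $Q_g=2\Gamma_g>0$. So $Q_g$ satisfies the hypotheses of Lemma 1.

Put $s=(n+1)/2$. The operator $T_g$ with kernel $-\log Q_g$ is symmetric and elliptic of order $-2s$, with positive principal symbol. It commutes with the circle action. As an operator $H^{-s}(\Sigma)\to H^s(\Sigma)$, it depends continuously on $g$.

For the hyperbolic metric, $Q_{g_0}=|X-Y|^2$ everywhere. By the Funk–Hecke and Rodrigues formulas, the eigenvalue of $T_{g_0}$ on spherical harmonics of degree $j\ge1$ is
$$\frac{n!}{j(j+1)\cdots(j+n)}.\tag{15}$$
This is the classical spectrum of the logarithmic kernel; see [Be].

Let $\mathcal H$ be the space of real, circle-invariant, mean-zero elements of $H^{-s}(\Sigma)$. By (15), $\langle T_{g_0}f,f\rangle^{1/2}$ is an equivalent norm on $\mathcal H$. For a measure $\nu$ on $\mathbb B$, let $\tilde\nu$ be its circle-invariant lift to $\Sigma$. The space $\mathcal M_0$ does not depend on $g\in\mathcal G_a$, since each such metric is bi-Lipschitz to $g_0$.

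**Lemma 7.** *For every $\nu\in\mathcal M_0$, we have $\tilde\nu\in\mathcal H$ and $\mathcal E_g(\nu)=\langle T_g\tilde\nu,\tilde\nu\rangle$.*

*Proof.* Since $2\cosh d-2\cos\phi=e^d|1-e^{-d+i\phi}|^2$,
$$\frac1{2\pi}\int_0^{2\pi}\log Q_g\,d\phi=d_g(x,y)-h(x)-h(y).\tag{16}$$
If $\nu$ has bounded Lebesgue density, the claim follows from Fubini's theorem and $\nu(\mathbb B)=0$.

In general, choose approximants $\nu_j$ with bounded densities, as in (2). Then $\mathcal E_{g_0}(\nu_j-\nu_k)\to0$, so $\tilde\nu_j$ is Cauchy in $\mathcal H$. Its distributional limit is $\tilde\nu$. Pass to the limit using (2) and the boundedness of $T_g$. ∎

Conversely, every smooth $f\in\mathcal H$ is the lift of a measure with a smooth bounded density on $\mathbb B$. That measure has finite moments of all orders, because $d_{g_0}(0,x)\le h(x)+\log2$ and every power of $h$ is integrable.

Define
$$\Lambda(g)=\inf_{0\ne f\in\mathcal H}\frac{\langle T_gf,f\rangle}{\langle T_{g_0}f,f\rangle}.$$
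This is a continuous function on $\mathcal G_a$, and $\Lambda(g_0)=1$.

**Proposition 8.** *Let $g\in\mathcal G_a$.*

1. *If $\Lambda(g)>0$, then $g$ has strong negative type.*
2. *If $\Lambda(g)<0$, then $g$ does not have negative type.*
3. *If $\Lambda(g)=0$, then $g$ has strict but not strong negative type. Every $\nu\in\mathcal M_0$ of zero energy then has a smooth bounded Lebesgue density.*

*Proof.* Parts 1 and 2 follow from Lemma 7 and the density of smooth functions in $\mathcal H$.

Suppose that $\Lambda(g)=0$. The form $\langle T_gf,f\rangle$ is nonnegative on $\mathcal H$, so $g$ has negative type. Choose $f_j\in\mathcal H$ with $\|f_j\|_{H^{-s}}=1$ and $\langle T_gf_j,f_j\rangle\to0$. By Rellich's theorem, a subsequence converges to some $f\in\mathcal H$, weakly in $H^{-s}$ and strongly in $H^{-s-1/2}$. Gårding's inequality
$$\langle T_gf_j,f_j\rangle\ge c\|f_j\|_{H^{-s}}^2-C\|f_j\|^2_{H^{-s-1/2}}$$
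shows that $f\ne0$. A bounded nonnegative quadratic form is weakly lower semicontinuous, so $\langle T_gf,f\rangle=0$.

Now let $f$ be any null vector of this form. By Cauchy–Schwarz, $T_gf$ annihilates $\mathcal H$. Since $T_gf$ is circle-invariant, it is constant. Elliptic regularity gives $f\in C^\infty(\Sigma)$.

The nonzero null vector found above is therefore the lift of some $\nu\in\mathcal M_0$, and $\mathcal E_g(\nu)=0$. So strong negative type fails. Every measure of zero energy has a smooth lift, so no nonzero finitely supported measure has zero energy. So strict negative type holds. ∎

**Proof of Theorem B.** By Proposition 8, the metrics of strong negative type form the open set $\{\Lambda>0\}$. Take $c_g=\Lambda(g)$, and let $C_g$ be the supremum of the same quotient. Both tend to $1$ as $g\to g_0$, by the norm continuity of $T_g$.

A circle-invariant polynomial is a polynomial in $x$ and $|\zeta|^2$, and $|\zeta|^2=1-|x|^2$ on $\Sigma$. Hence $\mathcal P_j$ lifts to an orthonormal basis of the invariant spherical harmonics of degree $j$. Formula (1) now follows from (15) and Lemma 7. ∎

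## 6. Counterexamples in dimensions at least three

Use the radial coordinate $\varrho=|x|/\sqrt{1-|x|^2}$ on $\mathbb B$. Call a smooth function $F$ on $[0,\infty)$ *admissible* if $F'>0$ on $(0,\infty)$, and $F(\varrho)=1+\varrho^2$ both near $0$ and for all large $\varrho$. Put
$$g_F=\frac{d\varrho^2}{F(\varrho)}+\varrho^2g_{S^{n-1}}.$$
The choice $F=1+\varrho^2$ gives $g_0$. The sectional curvatures of $g_F$ lie between
$$-\frac{F'}{2\varrho}\qquad\text{and}\qquad\frac{1-F}{\varrho^2}.$$
Both are negative, and both equal $-1$ near the origin and outside a compact set. So $g_F$ has pinched negative curvature and belongs to some $\mathcal G_a$. The admissible functions form a convex set.

**Lemma 9.** *If $n\ge3$, then $g_F$ fails to have negative type for some admissible $F$.*

*Proof.* Put
$$\delta(r,r',t)=\sqrt{r^2+r'^2-2rr'\cos\min(t,\pi)}.$$
The Euclidean cone over $\mathbb R^2$ has points $(r,u)$, with $r\ge0$ and $u\in\mathbb R^2$, and distance $\delta(r,r',|u-u'|)$.

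*This cone does not have negative type.* We use Schoenberg's observation [Sc] that radial positive definite functions gain smoothness away from the origin. Suppose that the cone has negative type. Taking its apex as base point, the kernel $r+r'-\delta$ is positive semidefinite. Hence
$$\Phi(t)=\int_1^2\!\!\int_1^2\big(r+r'-\delta(r,r',t)\big)\,dr\,dr'$$
defines a continuous radial positive definite function on $\mathbb R^2$. By Bochner's theorem,
$$\Phi(t)=\int_{[0,\infty)}J_0(t\xi)\,d\tau(\xi),$$
where $\tau$ is a finite positive measure and $J_0$ is the Bessel function.

As $t\downarrow0$,
$$\Phi(0)-\Phi(t)\le\int_1^2\!\!\int_1^2\Big(\sqrt{(r-r')^2+4t^2}-|r-r'|\Big)dr\,dr'=O\big(t^2\log(1/t)\big).$$
Since $\sup_{v\ge1}J_0(v)<1$, this gives $\tau([R,\infty))=O(R^{-2}\log R)$. Therefore $\int\xi^{3/2}d\tau<\infty$. The bound $|J_0''(v)|\le Cv^{-1/2}$ now shows that $\Phi\in C^2(0,\infty)$.

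On the other hand, $\Phi(t)=0$ for $t\ge\pi$, whereas
$$\Phi(t)\sim(\pi-t)^2\int_1^2\!\!\int_1^2\frac{rr'}{2(r+r')}\,dr\,dr'\qquad(t\uparrow\pi).$$
So $\Phi$ is not $C^2$ at $\pi$, a contradiction. The cone therefore carries a finitely supported measure of mass zero and negative energy.

*Transfer to a cone over a sphere.* For $A>1$, the metric $dr^2+A^2r^2g_{S^{n-1}}$ has distance $\delta(r,r',A\angle(\omega,\omega'))$. Since $n\ge3$, we may identify $\mathbb R^2$ with a subspace of a tangent space $T_{\omega_0}S^{n-1}$. Send $(r,u)$ to $(r,\exp_{\omega_0}(u/A))$. As $A\to\infty$, the distances in our finite configuration converge to the original ones.

Fix $A$ so large that the energy is negative. By scaling, we may put the configuration inside $\{\varrho\le1\}$, where $\varrho=Ar$. In this coordinate, the cone metric is $A^{-2}d\varrho^2+\varrho^2g_{S^{n-1}}$.

*Smoothing.* Choose admissible functions $F_j$ with $F_j\le A^2$ on $[0,1]$ and $F_j\to A^2$ pointwise on $(0,1]$. The ball $\{\varrho\le1\}$ is convex for $g_{F_j}$, and on it $g_{F_j}$ dominates the cone metric. So $g_{F_j}$-distances in this ball are at least the cone distances.

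Conversely, a cone geodesic between points of the ball stays in the ball. Its $g_{F_j}$-length tends to its cone length by dominated convergence, since $F_j\ge1$. Thus the distances converge, and the configuration has negative energy for $g_{F_j}$ when $j$ is large. ∎

**Proof of Theorem C.** Take $F$ from Lemma 9, and put
$$F_t=(1-t)(1+\varrho^2)+tF\qquad(0\le t\le1).$$
The metrics $g_{F_t}$ form a continuous path in a single space $\mathcal G_a$. Along this path, $\Lambda$ starts at $1$ and ends at a negative value. Hence $\Lambda(g_{F_t})=0$ for some $t$. Proposition 8 proves part 1.

For part 2, let $\nu$ be the measure of negative energy on the cone over the sphere in the proof of Lemma 9. Let $\check\nu$ be its image under $\omega\mapsto-\omega$. For large $A$, every distance between their supports has the form $r+r'$. Hence $\mathcal E(\nu,\check\nu)=0$, and
$$\mathcal E(\nu-\check\nu)=2\mathcal E(\nu)<0.$$
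We may therefore choose $F$ so that $g_F$ has a measure of negative energy that is odd under $x\mapsto-x$.

The operators $T_{g_{F_t}}$ commute with $(x,\zeta)\mapsto(-x,\zeta)$. Define $\Lambda^{\rm odd}$ by restricting the infimum defining $\Lambda$ to odd elements of $\mathcal H$. By Lemma 7 and continuity, it vanishes at some metric $g'$ on the path.

The compactness argument of Proposition 8 gives a nonzero odd $f\in\mathcal H$ such that $T_{g'}f$ annihilates all odd elements of $\mathcal H$. Since $T_{g'}f$ is itself odd and circle-invariant, it is zero. So $f$ is smooth, and it is the lift of a nonzero odd measure $\nu'\in\mathcal M_0$. By (16),
$$a_{\nu'}(x)=\int h\,d\nu'=0\qquad(x\in\mathbb B).$$
Add a sufficiently large multiple of Lebesgue measure to each of $\nu'$ and $-\nu'$, and normalize. This gives two distinct probability measures with smooth bounded densities and identical expected distances. ∎

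## 7. Complex hyperbolic space

Guella [G] treated real hyperbolic space by expanding $\operatorname{arccosh}$. The same method applies in the complex case.

**Proposition 10.** *Complex hyperbolic space $\mathbb H^n_{\mathbb C}$ has strong negative type.*

*Proof.* In the unit ball of $\mathbb C^n$, with $\rho$ and $h$ as before,
$$\cosh d(z,w)=\frac{|1-\langle z,w\rangle|}{\sqrt{\rho(z)\rho(w)}}.$$
The kernel
$$R(z,w)=\cosh^{-2}d(z,w)=\rho(z)\rho(w)\sum_{j,k\ge0}\langle z,w\rangle^j\,\overline{\langle z,w\rangle}^{\,k}$$
is positive semidefinite, and so are its powers. The expansion of $\operatorname{arccosh}$ gives
$$d(z,w)=\log2+h(z)+h(w)-\operatorname{Re}\sum_{j\ge1}\frac{\langle z,w\rangle^j}{j}-\sum_{j\ge1}\binom{2j}{j}\frac{R(z,w)^j}{2j\,4^j}.$$
Hence $\mathcal E(\nu)\ge\frac14\iint R\,d\nu\,d\nu\ge0$ for finitely supported $\nu\in\mathcal M_0$. By approximation, this holds for all $\nu\in\mathcal M_0$.

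The absolute values of the terms in the series for $R$ sum to at most $1$, so we may integrate it term by term. If $\mathcal E(\nu)=0$, it follows that $\int z^\alpha\bar z^\beta\rho\,d\nu=0$ for all multi-indices $\alpha,\beta$. The Stone–Weierstrass theorem gives $\rho\nu=0$, so $\nu=0$. ∎
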